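\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}[theorem]{Sublemma}

\newcommand{\del}{\partial}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Exponentially many broken trajectories]{Exponential lower bounds for maximally broken Morse trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpert proved that the number of $n$-part broken trajectories of a Morse-Smale gradient flow on a closed hyperbolic $n$-manifold is at least linear in the volume. We show that it is at least exponential in the volume per critical point, which is optimal in dimension $3$. We also show that for simplicial volume no such improvement is possible: in dimension $7$ and in all dimensions from $9$ on, the linear bound is sharp even with boundedly many critical points. The main tool is a decomposition of $L^2$-torsion into nonnegative terms, one for each degree, that are monotone under homotopy retraction.
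\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a closed, connected, oriented manifold of dimension $n$ with a Riemannian metric $g$. A Morse function $f$ on $M$ is \term{Morse-Smale} if the descending and ascending manifolds of $-\nabla f$ all meet transversely. In that case only finitely many flow lines join two critical points of consecutive indices. An \term{$n$-part broken trajectory} consists of $n$ such flow lines placed end to end, leading from a critical point of index $n$ down to one of index $0$. We write $B(f)$ for the number of $n$-part broken trajectories and $c(f)$ for the number of critical points.

Alpert~\cite{Alpert16} proved that $B(f)$ is at least the simplicial volume $\Vert M \Vert$ when $M$ is aspherical, and more generally at least the simplicial norm of the image of $[M]$ in any aspherical space. By Gromov's mapping theorem~\cite{Gromov82} this gives $B(f) \geq \Vert M \Vert$ for every $M$. For hyperbolic manifolds the bound is a constant times the volume. She also pointed out that in dimension $3$ the volume can tend to infinity while $c(f)$ stays bounded, so that all of the complexity must be carried by the flow lines. This raises the question of how many trajectories are needed to make up for a shortage of critical points. Our main theorem says that exponentially many are needed.

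\begin{theorem}\label{main-thm}
For every $n \geq 2$ there is a constant $\kappa_n > 0$ with the following property. If the closed, oriented $n$-manifold $M$ admits a hyperbolic metric, and $f$ is Morse-Smale with respect to any metric $g$, then
\[B(f) \geq \frac{c(f)}{n}\left(\exp\left(\frac{\kappa_n \Vol(M, \hyp)}{c(f)}\right) - 1\right).\]
We may take $\kappa_3 = 1/6\pi$.
\end{theorem}

Because $e^x - 1 \geq x$, the theorem contains a linear bound, with a different constant from Alpert's. In even dimensions it says no more than that, since $c(f) \geq \abs{\chi(M)}$ keeps the exponent bounded. In odd dimensions it shows that $B(f)$ grows exponentially with the volume whenever $c(f)$ is bounded. It also shows that if $B(f)$ is at most polynomial in the volume $V$, then $c(f)$ is at least a constant times $V/\log V$. The same inequality holds for every manifold that maps with degree $1$ onto a hyperbolic one, and for some other locally symmetric spaces (Corollary~\ref{symmetric}).

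In dimension $3$ the inequality has the right shape over the whole range of ratios between volume and number of critical points.

\begin{proposition}\label{sharp}
There are constants $v, c_0, C > 0$ such that for all integers $j, k \geq 1$, some closed, oriented hyperbolic $3$-manifold of volume $jkv$ has a Morse-Smale function $f$ with $c(f) = jc_0$ and $B(f) \leq je^{Ck}$.
\end{proposition}

\begin{proof}
We count the trajectories in Alpert's examples. Let $\varphi$ be a diffeomorphism of a closed oriented surface $\Sigma$ of genus $\gamma \geq 2$ that lies in a pseudo-Anosov class and fixes two disjoint disks $D_1, D_2$ pointwise. Let $N_k$ be $\Sigma \times [0, 2]$ with $(x, 2)$ glued to $(\varphi^k x, 0)$. It is hyperbolic~\cite{Thurston98}, and being a $k$-fold cover of $N_1$, it has volume $kv$ with $v = \Vol(N_1, \hyp)$. The handlebodies
\[(\Sigma \setminus D_1) \times [0, 1] \cup D_2 \times [1, 2] \quad\text{and}\quad (\Sigma \setminus D_2) \times [1, 2] \cup D_1 \times [0, 1]\]
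form a Heegaard splitting of genus $2\gamma + 1$. Choose arcs $a_s$ that avoid $D_2$ and cut $\Sigma \setminus D_1$ into a disk, and arcs $b_t$ that avoid $D_1$ and cut $\Sigma \setminus D_2$ into a disk. As meridian disks we use $a_s \times [0, 1]$ and $D_2 \times \{3/2\}$ on one side, and $b_t \times [1, 2]$ and $D_1 \times \{1/2\}$ on the other.

The only intersections of meridians that depend on $k$ are the points of $a_s \cap \varphi^k(b_t)$. The length of $\varphi^k(b_t)$ is at most exponential in $k$, so after an isotopy in $\Sigma \setminus (D_1 \cup D_2)$ the same is true of the number of these points. The Heegaard diagram defines a Morse-Smale function with $c_0 = 4\gamma + 4$ critical points, in which each intersection point accounts for exactly four $3$-part broken trajectories. This settles the case $j = 1$. Pulling the function back to a $j$-fold cover multiplies the volume, $c(f)$, and $B(f)$ by $j$.
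\end{proof}

One might expect Theorem~\ref{main-thm} to have a version for simplicial volume, as Alpert's theorem does. Our second theorem shows that it has none.

\begin{theorem}\label{linear}
Let $n = 7$ or $n \geq 9$. There are a constant $C$ and a sequence of closed, oriented $n$-manifolds $M_d$ with Morse-Smale functions $f_d$ such that
\[\Vert M_d \Vert \rightarrow \infty, \qquad c(f_d) \leq C, \qquad B(f_d) \leq C \Vert M_d \Vert.\]
\end{theorem}

Alpert's theorem grew out of Gromov's estimates for singularities of generic maps~\cite{Gromov09}. Campagnolo and Sauer~\cite{Campagnolo19} later bounded the Betti numbers and the logarithm of the torsion of an aspherical manifold linearly by $B(f)$. In dimension $3$, Cooper~\cite{Cooper99} bounded volume linearly by presentation length, and Kojima and McShane~\cite{Kojima18} bounded the volume of a mapping torus in terms of entropy. Their bound is a logarithmic one of the same kind as ours. For critical points alone, Avramidi and Delzant~\cite{Avramidi23} gave a lower bound in terms of injectivity radius. Manin, Tshishiku, and Weinberger~\cite{Manin26} showed that every closed manifold of odd dimension has branched covers of all degrees with boundedly many critical points. Those branched covers are our starting point for Theorem~\ref{linear}.

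The idea of bounding torsion by logarithms of norms of boundary maps is well known; see~\cite{Abert25}. Applied to the whole Morse complex, together with the computation of $L^2$-torsion in~\cite{Hess98}, it quickly gives an exponential bound on the number of \emph{all} flow lines. That says nothing about $B(f)$, because most flow lines may lie on no $n$-part broken trajectory. Once those flow lines are discarded, the chain complex of the universal cover survives only as a homotopy retract, and $L^2$-torsion is an alternating sum with no evident monotonicity under retraction. Homotopy retracts are used in~\cite{Li24} to bound torsion growth in finite covers from above. To get from there to volume one would need a lower bound on torsion growth, as conjectured by Bergeron and Venkatesh~\cite{Bergeron13}. Our main new ingredient is a substitute for torsion growth that avoids this conjecture.

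We do not decide whether $c(f)$ can be sublinear in the volume on closed hyperbolic manifolds of odd dimension at least $5$; this is a case of a question in~\cite{Manin26}. Thus we do not show that Theorem~\ref{main-thm} is optimal in those dimensions. Fibered examples with cusps are known in dimensions $5$ and $7$~\cite{Italiano23, Guo26}.

Section~\ref{torsion} proves the inequality for $L^2$-torsion of homotopy retracts, and Section~\ref{morse} extracts the retract from the broken trajectories. Section~\ref{slides} constructs the functions for Theorem~\ref{linear}. Both theorems are deduced in Section~\ref{end}.

\section{$L^2$-torsion of homotopy retracts}\label{torsion}

Let $\Gamma$ be a finitely generated, residually finite group. In this section a \term{map} is a homomorphism between finitely generated free $\Z\Gamma$-modules with chosen bases. A \term{complex} is a chain complex of such modules, with finitely many nonzero terms, all in nonnegative degrees. For an element $x$ of such a module, $\abs{x}$ is the sum of the absolute values of its integer coefficients. A complex $P$ is a \term{homotopy retract} of a complex $L$ if there are chain maps $i : P \rightarrow L$ and $r : L \rightarrow P$ such that $ri$ is chain homotopic to the identity.

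We recall the $L^2$-invariants from~\cite{Luck02}. A map $a$ induces a bounded operator between sums of copies of $\ell^2\Gamma$, which we also call $a$. Its adjoint $a^*$ is again a map. Let $\mu_a$ be the spectral measure of $a^*a$ with respect to the von Neumann trace $\tr_\Gamma$. The \term{Fuglede-Kadison determinant} is defined by
\[\log \det a = \frac{1}{2}\int_{(0, \infty)} \log \lambda \, d\mu_a(\lambda).\]
It is unchanged by adjoints and multiplicative on direct sums. It is also multiplicative on a composition of $\Gamma$-equivariant operators if the first one applied has dense image and the second is injective~\cite[Theorem 3.14]{Luck02}. If all $L^2$-Betti numbers of a complex $P$ vanish, its \term{$L^2$-torsion} is
\[\rho(P) = \sum_k (-1)^k \log \det \del_{k+1}.\]

This section is devoted to proving the following bound.

\begin{lemma}\label{torsion-goal}
Suppose that all $L^2$-Betti numbers of the complex $P$ vanish, and that $P$ is a homotopy retract of a complex $L$. Then
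\[\abs{\rho(P)} \leq \sum_e \log(1 + \abs{\del e}),\]
where $e$ runs over the basis elements of $L$.
\end{lemma}

For the trivial group the reason is simple. There $\rho(P)$ is the alternating sum of the logarithms of the orders of the homology groups, and each of those groups embeds in the torsion of the homology of $L$. We will imitate this argument, starting from the way a determinant over $\Z$ splits into a torsion term and two lattice terms.

A subspace $R \subseteq \R^D$ is \term{rational} if it is spanned by integer vectors. Its \term{height} $\hgt(R)$ is the logarithm of the covolume of $R \cap \Z^D$ in $R$, with $\hgt(0) = 0$. The square of the covolume is a positive integer, so $\hgt(R) \geq 0$. The orthogonal projection of $\Z^D$ to $R^\perp$ has covolume $e^{-\hgt(R)}$ and is the dual lattice of $R^\perp \cap \Z^D$. Hence $\hgt(R^\perp) = \hgt(R)$. For a real linear map $A$, we write $\det' A$ for the product of its nonzero singular values. Kernels and images are taken over $\R$.

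\begin{sublemma}\label{heights}
\begin{enumerate}
\item Every integer matrix $A$ satisfies $\log \det' A \geq \hgt(\im A) + \hgt(\ker A)$.
\item If $\Phi \in \mathrm{GL}_D(\Z)$ and $R$ is rational, then $\hgt(\Phi R) = \hgt(R) + \log \det'(\Phi\vert_R)$.
\item Let $R \subseteq \R^D \oplus \R^{D'}$ be rational. Let $R_1 = R \cap \R^D$, and let $R_2$ be the projection of $R$ to $\R^{D'}$. Then $\hgt(R) \geq \hgt(R_1) + \hgt(R_2)$.
\end{enumerate}
\end{sublemma}

\begin{proof}
For (1), the integer lattice projects to a lattice of covolume $e^{-\hgt(\ker A)}$ in $(\ker A)^\perp$. The matrix $A$ multiplies this covolume by $\det' A$, and the resulting lattice consists of integer points of $\im A$. For (2), $\Phi$ carries the integer points of $R$ bijectively to those of $\Phi R$. For (3), the integer points of $R$ project to a lattice of covolume $e^{\hgt(R) - \hgt(R_1)}$ in the orthogonal complement of $R_1$ in $R$. Projection from that complement to $R_2$ is bijective, does not increase volume, and sends the lattice to integer points.
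\end{proof}

Fix a decreasing sequence of finite-index normal subgroups $\Gamma_i \subseteq \Gamma$ with trivial intersection. Let $N_i$ be the index of $\Gamma_i$, and fix a nonprincipal ultrafilter $\omega$ on the set of indices. Reducing a map $a$ modulo $\Gamma_i$ gives an integer matrix $a_i$, whose transpose is $(a^*)_i$. The operator norms of the $a_i$ are bounded. Every square matrix $b$ over $\R\Gamma$ satisfies $\tr(b_i)/N_i = \tr_\Gamma(b)$ for large $i$. L\"uck's approximation theorem~\cite{Luck94} states that $\dim(\ker a_i)/N_i$ converges to the von Neumann dimension of the kernel of $a$.

The obstacle to using Sublemma~\ref{heights} directly is that changing a subspace in $o(N_i)$ dimensions can change its height by an amount of order $N_i$. We get around it by minimizing over all such changes. The formula
\[\dist(R, R') = \dim(R + R') - \dim(R \cap R')\]
defines a metric on subspaces. This metric is preserved by orthogonal complements and by invertible linear maps. It is not increased by intersecting with a fixed subspace or by applying a fixed linear map. Two sequences of subspaces $R_i, R_i' \subseteq \R^{sN_i}$ are \term{close} if $\lim_\omega \dist(R_i, R_i')/N_i = 0$. For a sequence $R_\bullet$ of rational subspaces we put
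\[h(R_\bullet) = \inf \lim_\omega \frac{\hgt(R_i')}{N_i},\]
where the infimum is over all sequences of rational subspaces close to $R_\bullet$. Then $h \geq 0$, close sequences have the same value of $h$, and $h(R_\bullet^\perp) = h(R_\bullet)$. The \term{torsion part} of a map $a$ is
\[\tau(a) = \log \det a - h(\im a_\bullet) - h(\ker a_\bullet).\]
The next sublemma will show that all three terms are finite.

\begin{sublemma}\label{limits}
Let $a$ be a map.
\begin{enumerate}
\item We have $\lim_\omega (\log \det' a_i)/N_i \leq \log \det a$.
\item Let $\phi$ be an automorphism of the target module of $a$, and let $W$ be the closure of the image of the operator $a$. If $R_\bullet$ is close to $\im a_\bullet$, then
\[\lim_\omega \frac{\log \det'(\phi_i\vert_{R_i})}{N_i} = \log \det(\phi\vert_W).\]
\end{enumerate}
\end{sublemma}

\begin{proof}
Let $\mu_i$ be the counting measure on the eigenvalues of $a_i^Ta_i$, divided by $N_i$. These measures have uniformly bounded support and their moments converge to those of $\mu_a$, so they converge weakly to $\mu_a$. By L\"uck's theorem their masses at $0$ converge too. For $\varepsilon > 0$ we therefore have
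\[\frac{2\log\det' a_i}{N_i} \leq \int_{(0, \infty)} \log\max(\lambda, \varepsilon)\,d\mu_i \longrightarrow \int_{(0, \infty)} \log\max(\lambda, \varepsilon)\,d\mu_a.\]
Letting $\varepsilon \rightarrow 0$ proves (1).

For (2), let $K \geq 1$ bound the norms of $a$, $\phi$, $\phi^{-1}$ and of all their reductions. Let $p$, $p_i$, $q_i$ be the orthogonal projections onto $W$, $R_i$, $\im a_i$. Put
\[T = p\phi^*\phi p + 1 - p, \qquad T_i = p_i\phi_i^T\phi_ip_i + 1 - p_i.\]
These operators have spectrum in $[K^{-2}, K^2]$. The two sides of the desired equation are $\frac12\lim_\omega \tr(\log T_i)/N_i$ and $\frac12\tr_\Gamma(\log T)$. By the Weierstrass approximation theorem, it suffices to prove $\lim_\omega \tr(T_i^s)/N_i = \tr_\Gamma(T^s)$ for each integer $s \geq 0$.

Consider the matrix $u = 1 - (1 - aa^*/K^2)^t$ over $\R\Gamma$. It satisfies $0 \leq u \leq p$ and $0 \leq u_i \leq q_i$, and $\eta = \tr_\Gamma(p - u)$ tends to $0$ as $t \rightarrow \infty$. By L\"uck's theorem, $\tr(q_i - u_i)/N_i \rightarrow \eta$. The operator $p_i - q_i$ has norm at most $1$ and rank at most $\dist(R_i, \im a_i)$. So the trace norm of $p_i - u_i$, divided by $N_i$, has $\omega$-limit at most $\eta$. Replacing $p$ by $u$ and $p_i$ by $u_i$ thus changes each of $\tr_\Gamma(T^s)$ and $\lim_\omega \tr(T_i^s)/N_i$ by at most $\eta$ times a constant depending only on $s$ and $K$. After the replacement $T^s$ is a matrix over $\R\Gamma$, so the two quantities are equal. Now let $t \rightarrow \infty$.
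\end{proof}

\begin{lemma}\label{tau}
The torsion part has the following properties.
\begin{enumerate}
\item $0 \leq \tau(a) \leq \sum_e \log(1 + \abs{ae})$, where $e$ runs over the basis of the source.
\item $\tau(a \oplus b) = \tau(a) + \tau(b)$.
\item $\tau(a)$ does not depend on the choice of bases.
\item If all $L^2$-Betti numbers of $P$ vanish, then $\rho(P) = \sum_k (-1)^k \tau(\del_{k+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first parts of Sublemmas~\ref{heights} and~\ref{limits} give
\[0 \leq h(\im a_\bullet) + h(\ker a_\bullet) \leq \log\det a,\]
so $0 \leq \tau(a) \leq \log\det a$. Jensen's inequality for the spectral measure of each basis vector gives
\[\log\det a \leq \frac12 \sum_e \langle \log(1 + a^*a)e, e\rangle \leq \frac12\sum_e \log\left(1 + \Vert ae \Vert_2^2\right) \leq \sum_e \log(1 + \abs{ae}).\]

(2) It is enough to show $h(R_\bullet \oplus R_\bullet') = h(R_\bullet) + h(R_\bullet')$. Height is additive on direct sums, so the left side is at most the right side. Conversely, take any rational sequence close to $R_\bullet \oplus R_\bullet'$. Its intersection with the first summand is close to $R_\bullet$, and its projection to the second summand is close to $R_\bullet'$. Sublemma~\ref{heights}(3) gives the other inequality.

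(3) Let $\phi$ be an automorphism of the target. The sequences close to $\im(\phi a)_\bullet$ are exactly the sequences $\phi_iR_i$ with $R_\bullet$ close to $\im a_\bullet$. By the second parts of Sublemmas~\ref{heights} and~\ref{limits},
\[h(\im(\phi a)_\bullet) = h(\im a_\bullet) + \log\det(\phi\vert_W).\]
Multiplicativity gives $\log\det(\phi a) = \log\det a + \log\det(\phi\vert_W)$, and the kernels are unchanged. Hence $\tau(\phi a) = \tau(a)$. Passing to the adjoint replaces the kernels and images by the orthogonal complements of the images and kernels, so $\tau(a^*) = \tau(a)$. This takes care of automorphisms of the source.

(4) By L\"uck's theorem, $\im(\del_{k+1})_i$ has codimension $o(N_i)$ in $\ker(\del_k)_i$. These two sequences are therefore close, and have the same value $h_k$ of $h$. We have $h_0 = 0$ because $\ker(\del_0)_i$ is the whole space, and $h_k = 0$ for large $k$. Since $\tau(\del_{k+1}) = \log\det\del_{k+1} - h_k - h_{k+1}$, the terms $h_k$ cancel in the alternating sum.
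\end{proof}

\begin{proof}[Proof of Lemma~\ref{torsion-goal}]
Write $\tau_k(X)$ for the torsion part of $\del_{k+1}$ in a complex $X$. By Lemma~\ref{tau} it is nonnegative, additive on direct sums, and invariant under isomorphism of complexes. We show that $\tau_k(P) \leq \tau_k(L)$.

Let $Q$ be the cone on $P$, with $Q_k = P_k \oplus P_{k-1}$ and $\del(x, y) = (\del x + y, -\del y)$. In the coordinates $x$ and $z = y + \del x$, the boundary map is $(x, z) \mapsto (z, 0)$. Identity maps and zero maps have torsion part $0$, so $\tau_k(Q) = 0$.

Write $\id - ri = \del s + s\del$. The formulas $\iota(x) = (x, 0)$ and $\pi(x, y) = (\id - ri)x + sy$ define chain maps $\iota : P \rightarrow Q$ and $\pi : Q \rightarrow P$ with $ri + \pi\iota = \id$. Thus $L \oplus Q \cong P \oplus K$ for some chain complex $K$. Each $K_k \oplus P_k$ is finitely generated and free, so $K \oplus Q$ is a complex of free modules. It follows that
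\[\tau_k(L) = \tau_k(L \oplus Q \oplus Q) = \tau_k(P) + \tau_k(K \oplus Q) \geq \tau_k(P).\]
Parts (4) and (1) of Lemma~\ref{tau} now give
\[\abs{\rho(P)} \leq \sum_k \tau_k(P) \leq \sum_k \tau_k(L) \leq \sum_e \log(1 + \abs{\del e}). \qedhere\]
\end{proof}

\section{The active part of the Morse complex}\label{morse}

Let $f$ be a Morse-Smale function on $M$. A critical point or flow line is \term{active} if it belongs to at least one $n$-part broken trajectory. For a critical point $p$, let $d(p)$ be the number of active flow lines that start at $p$. Thus $d(p) \geq 1$ exactly when $p$ is active and has positive index. Our aim is to show that the active points and lines alone capture the chain complex of an aspherical manifold.

\begin{lemma}\label{morse-goal}
Let $Z$ be a closed, oriented, aspherical smooth $n$-manifold with fundamental group $\Gamma$, and let $P$ be the chain complex of the universal cover of a triangulation of $Z$. Suppose that there is a map $\alpha : M \rightarrow Z$ of degree $\pm 1$. Then $P$ is a homotopy retract of a complex $L$ whose basis in degree $k$ is the set of active critical points of index $k$, and in which $\abs{\del p} \leq d(p)$ for every basis element $p$.
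\end{lemma}

We use the same two results from Morse theory as~\cite{Alpert16}. Call $(f, g)$ \term{Euclidean} if near each critical point there are coordinates in which $g$ is standard and $f$ is a constant plus $\frac12\sum \pm x_j^2$.

\begin{theorem}[Remark 3.6 of~\cite{Wehrheim12}]\label{reduction}
Every Morse-Smale negative gradient flow on a closed manifold is conjugate, by a homeomorphism, to one that comes from a Euclidean Morse-Smale pair.
\end{theorem}

\begin{theorem}[Theorems 3.4 and 3.7 of~\cite{Qin10}]\label{cw}
For a Euclidean Morse-Smale pair on a closed manifold, the descending manifolds $\mathcal{D}(p)$ are the open cells of a CW structure. If $\ind(q) = \ind(p) - 1$, then the preimage of $\mathcal{D}(q)$ under the attaching map of $\mathcal{D}(p)$ has one component for each flow line from $p$ to $q$. Each component maps homeomorphically onto $\mathcal{D}(q)$.
\end{theorem}

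We also need one piece of homological algebra.

\begin{sublemma}\label{null}
Let $X$ be a chain complex of free modules that is zero in degrees $k \leq 0$, and let $Y$ be a chain complex with no homology in positive degrees. Then every chain map $u : X \rightarrow Y$ is null-homotopic.
\end{sublemma}

\begin{proof}
Put $s_k = 0$ for $k \leq 0$. If $k \geq 1$ and the homotopy has been defined below degree $k$, then $u_k - s_{k-1}\del$ takes values in the cycles of $Y_k$. These are boundaries and $X_k$ is free, so there is an $s_k$ with $\del s_k = u_k - s_{k-1}\del$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{morse-goal}]
A conjugacy preserves critical points, indices, and flow lines, so by Theorem~\ref{reduction} we may assume that $(f, g)$ is Euclidean. We orient $M$ so that $\alpha$ has degree $1$. Let $C$ be the cellular chain complex of the pullback to $M$ of the universal cover of $Z$. It has one basis element for each critical point. By Theorem~\ref{cw}, the coefficient of $q$ in $\del p$ is a sum with one term $\pm\gamma$, $\gamma \in \Gamma$, for each flow line from $p$ to $q$.

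Let $\alpha_* : C \rightarrow P$ be the induced chain map. Poincar\'e duality gives chain homotopy equivalences $C^{n-*} \simeq C$ and $P^{n-*} \simeq P$. Conjugating the dual of $\alpha_*$ by them gives $\alpha^! : P \rightarrow C$, and $\alpha_*\alpha^!$ is chain homotopic to the identity because the degree is $1$ (see~\cite[Lemma 2.2]{Wall99}). Since $Z$ is aspherical, neither $P$ nor $P^{n-*}$ has homology in positive degrees.

By a path we mean a possibly empty sequence of flow lines placed end to end, each lowering the index by $1$. Let $A \subseteq C$ be spanned by the critical points from which no path leads to a point of index $0$. Let $U \subseteq C$ be spanned by the critical points to which some path leads from a point of index $n$. Both are subcomplexes, and $A_0 = 0$ and $U_n = C_n$. Put
\[L = U/(U \cap A).\]
The basis of $L$ is the set of active critical points. A flow line between active points of consecutive indices is itself active, so $\abs{\del p} \leq d(p)$ in $L$.

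By Sublemma~\ref{null}, the restriction of $\alpha_*$ to $A$ has the form $\del s + s\del$. Extend $s$ by zero on the remaining basis elements of $C$. Then $r = \alpha_* - \del s - s\del$ is homotopic to $\alpha_*$ and vanishes on $A$.

Next consider the composition $P \rightarrow C \rightarrow C/U$ given by $\alpha^!$. Its dual is a chain map $(C/U)^{n-*} \rightarrow P^{n-*}$ whose source is zero in degrees at most $0$. By Sublemma~\ref{null} the dual is null-homotopic, and hence so is the composition. Lift a null-homotopy to a homomorphism $s' : P \rightarrow C$ of degree $1$. Then $i = \alpha^! - \del s' - s'\del$ is homotopic to $\alpha^!$ and takes values in $U$.

The map $ri$ is homotopic to the identity, and it factors as $P \rightarrow U \rightarrow L \rightarrow P$.
\end{proof}

\section{Handle slides on branched covers}\label{slides}

For maps of large degree the situation is very different, because the complexity can be moved onto inactive flow lines. In this section $n = 2m + 1 \geq 7$, and we prove the following.

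\begin{lemma}\label{slides-goal}
Let $Z$ be a closed, connected, oriented, aspherical smooth $n$-manifold. There is a constant $C$ such that for every $d \geq 1$ there are a closed, oriented manifold $M_d$, a map $M_d \rightarrow Z$ of degree $d$, and a Morse-Smale function $f_d$ on $M_d$ with $c(f_d) \leq C$ and $B(f_d) \leq Cd$.
\end{lemma}

We use the standard dictionary between handle decompositions and self-indexing Morse functions with gradient-like vector fields, including handle slides and the Whitney trick over the group ring~\cite{Milnor65, Ranicki02}. In this dictionary, flow lines between consecutive indices are intersection points of attaching spheres with belt spheres.

\begin{theorem}[Lawson~\cite{Lawson78}, Quinn~\cite{Quinn79}]\label{book}
Every closed, connected, oriented manifold of dimension $2m + 1 \geq 7$ is an open book whose page is built from handles of index at most $m$.
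\end{theorem}

Let $W$ and $\varphi$ be the page and monodromy of such an open book on $Z$. Define $M_d$ from $W \times [0, d]$ by gluing $(x, d)$ to $(\varphi^dx, 0)$ and collapsing $\{x\} \times [0, d]$ for each $x \in \del W$. Then $M_1 = Z$. As in~\cite{Manin26}, the space $M_d$ is a $d$-fold branched cover $\alpha : M_d \rightarrow Z$.

Let $H_-$ and $H_+$ be the images in $M_d$ of $W \times [0, \frac12]$ and $W \times [\frac12, d]$. Each is a copy of $W \times [0, 1]$ with corners rounded, and $\alpha$ is the identity on $H_-$. On each we fix a decomposition into handles of index at most $m$, attached in order of index and independent of $d$. Turning $H_+$ upside down gives a handle decomposition of $M_d$ in which only the gluing of the middle level depends on $d$.

Since $m \geq 3$, the inclusions of $W \times \{\frac12\}$ into $H_-$, $H_+$, and $M_d$ are isomorphisms on fundamental groups. They identify all of these groups with $\Gamma = \pi_1(Z)$, independently of $d$. The universal covers of $H_\pm$ are $(m-1)$-connected, because the aspherical manifold $Z$ is obtained from either one by adding handles of index greater than $m$. Let $(P, \del)$ be the handle chain complex of $Z$ over $\Z\Gamma$. The handle chain complex of $M_d$ has the same modules and the same boundary maps, except that $\del_{m+1}$ is replaced by some $X_d : P_{m+1} \rightarrow P_m$. We have no control on the size of $X_d$, but it has a special form.

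\begin{sublemma}\label{middle}
We have $X_d = d\,\del_{m+1} + \del_{m+1}Y$ for an endomorphism $Y$ of $P_{m+1}$ satisfying $Y\del_{m+2} = 0$.
\end{sublemma}

\begin{proof}
Because $P$ is a resolution of $\Z$, the identity in degrees at most $m$ extends to a chain map $a$ from the complex of $M_d$ to $P$, and $a$ is homotopic to the map induced by $\alpha$. In particular $X_d = \del_{m+1}a_{m+1}$.

The dual complex $R = P^{n-*}$ is also a resolution of $\Z$; write $\delta$ for its boundary map. The duals of $a_n, \ldots, a_{m+1}$ form a chain map of $R$ in degrees $0, \ldots, m$. On $H_0(R) = \Z$ it is multiplication by the degree $d$. Thus $b = a^* - d \cdot \id$ induces zero on $H_0(R)$. The usual induction gives $s_j : R_j \rightarrow R_{j+1}$ with $b_j = \delta s_j + s_{j-1}\delta$ for $j < m$, and then $\delta(b_m - s_{m-1}\delta) = 0$. Let $Y$ be the dual of $b_m - s_{m-1}\delta$. We obtain
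\[a_{m+1} = d \cdot \id + \del_{m+2}s_{m-1}^* + Y, \qquad Y\del_{m+2} = 0.\]
Composing the first equation with $\del_{m+1}$ proves the claim.
\end{proof}

\begin{sublemma}\label{trivial}
Let $H$ be $H_-$ or $H_+$, with its handles of index at most $m$, together with some trivially attached $m$-handles. Let $e$ be one of the trivial handles, and let $z$ be an $m$-cycle over $\Z\Gamma$ in the original handles. We can change the handle decomposition of $H$ so that $e$ is replaced by a handle that represents $e + z$ and whose attaching sphere misses the belt spheres of all $(m-1)$-handles. The attaching spheres of the other handles do not change.
\end{sublemma}

\begin{proof}
Let $H'$ be the union of the handles of index less than $m$. Slide $e$ over the original $m$-handles until it represents $e + z$. The universal cover of $H'$ is $(m-2)$-connected. By the Hurewicz theorem, the class of the new attaching sphere in $\pi_{m-1}(H')$ is determined by the chain $\del(e + z) = 0$, so it is trivial.

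The handlebody $H'$ is obtained from $\del H'$ by adding handles of index at least $m + 2$, and the other attaching spheres have codimension $m + 1$ in $\del H'$. So the new sphere is null-homotopic in their complement in $\del H'$. Homotopic embeddings of $S^{m-1}$ in a $2m$-manifold are isotopic. We can therefore move the sphere, within that complement, into a small ball that misses the belt spheres.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{slides-goal}]
At the middle level of $M_d$, introduce one cancelling pair of handles of indices $m$ and $m + 1$ for each basis element of $P_{m+1}$. The new $m$-handles are trivially attached to $H_-$. The new $(m+1)$-handles, turned upside down, are trivially attached to $H_+$. The middle boundary map is now
\[X : P_{m+1} \oplus P_{m+1} \rightarrow P_m \oplus P_{m+1}, \qquad X(x, e) = (X_dx, e),\]
where the second summands record the new handles. Consider the automorphisms
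\[u(x, e) = (x, e + Yx), \qquad v(y, e) = (y - \del_{m+1}e, e)\]
of the source and the target. By Sublemma~\ref{middle},
\[vXu(x, e) = (d\,\del_{m+1}x - \del_{m+1}e,\ e + Yx).\]

Both changes of basis can be carried out by Sublemma~\ref{trivial}. In degree $m$ we apply $v^{-1}$ to the basis. This fixes the old handles and adds to each new handle $e$ the cycle $\del_{m+1}e$. In degree $m + 1$ we apply $u$ to the basis, which means applying $(u^{-1})^*$ to the dual basis of upside-down handles. This also fixes the old handles, and it adds to each new one $e^*$ the chain $-Y^*e^*$. That chain is a cycle because $Y\del_{m+2} = 0$.

After these moves, no flow line runs from a new point of index $m$ to a point of index $m - 1$, and none runs from a point of index $m + 2$ to a new point of index $m + 1$. So every $n$-part broken trajectory avoids the new critical points. The flow lines between old points of consecutive indices are as before, except at the middle level. There the old-to-old block of the boundary matrix is $d\,\del_{m+1}$.

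The middle level has dimension $2m \geq 6$ and fundamental group $\Gamma$. By the Whitney trick we can remove every pair of intersection points of an attaching sphere and a belt sphere that have the same group element and opposite signs. The Whitney disks can be chosen to miss all the other spheres, since $2 + m < 2m$. These isotopies alter the vector field only in a collar of the middle level, so they do not affect flow lines between other consecutive indices. The number of middle flow lines between old points is then $d\sum_p \abs{\del_{m+1}p}$, summed over the basis of $P_{m+1}$. Each of them extends to a number of $n$-part broken trajectories that is bounded independently of $d$.

A final small perturbation makes the vector field Morse-Smale without changing these transverse counts, and a gradient-like field is a gradient for a suitable metric. The number of critical points does not depend on $d$.
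\end{proof}

\section{Main theorems}\label{end}

We deduce Theorem~\ref{main-thm} from a statement about aspherical manifolds in general. Write $b_k^{(2)}(Z)$ and $\rho^{(2)}(Z)$ for the $L^2$-Betti numbers and $L^2$-torsion of the universal cover of $Z$.

\begin{theorem}\label{general}
Let $Z$ be a closed, oriented, aspherical smooth $n$-manifold with residually finite fundamental group. Put $\Lambda(Z) = \abs{\rho^{(2)}(Z)}$ if all $L^2$-Betti numbers of $Z$ vanish, and $\Lambda(Z) = (\log 2)\sum_{k \geq 1} b_k^{(2)}(Z)$ otherwise. If $M$ maps to $Z$ with degree $\pm 1$, then every Morse-Smale function $f$ on $M$ satisfies
\[\sum_p \log(1 + d(p)) \geq \Lambda(Z) \qquad\text{and}\qquad B(f) \geq \frac{c(f)}{n}\left(e^{\Lambda(Z)/c(f)} - 1\right),\]
where $p$ runs over the critical points.
\end{theorem}

\begin{proof}
Let $P$ and $L$ be as in Lemma~\ref{morse-goal}. If all $L^2$-Betti numbers vanish, the first inequality follows from Lemma~\ref{torsion-goal}. Otherwise we use that the $k$th $L^2$-homology of $P$ is a retract of that of $L$. Hence $b_k^{(2)}(Z)$ is at most the number of active critical points of index $k$. For $k \geq 1$, each of those points contributes at least $\log 2$ to the sum.

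Every active flow line is one of the $n$ parts of some $n$-part broken trajectory, so $\sum_p d(p) \leq nB(f)$. By concavity of the logarithm,
\[\Lambda(Z) \leq \sum_p \log(1 + d(p)) \leq c(f)\log\left(1 + \frac{nB(f)}{c(f)}\right).\]
Solving for $B(f)$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
We apply Theorem~\ref{general} to the identity map of $M$. The fundamental group is finitely generated and linear, hence residually finite.

If $n = 2m$, then
\[b_m^{(2)}(M) = \abs{\chi(M)} = \frac{2\Vol(M, \hyp)}{\Vol(S^n)}\]
by~\cite[Theorem 1.62]{Luck02} and the Gauss-Bonnet formula. We take $\kappa_n = 2\log 2/\Vol(S^n)$.

If $n = 2m + 1$, then all $L^2$-Betti numbers vanish, by the same theorem of~\cite{Luck02}. The analytic $L^2$-torsion equals $(-1)^m\kappa_n\Vol(M, \hyp)$ for a constant $\kappa_n > 0$, with $\kappa_3 = 1/6\pi$; see~\cite{Hess98} and~\cite[Theorem 3.152]{Luck02}. It agrees with $\rho^{(2)}(M)$ by~\cite{Burghelea96}.
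\end{proof}

The \term{fundamental rank} of a symmetric space $G/K$ of noncompact type is the difference between the complex ranks of $G$ and $K$. It is $0$ for hyperbolic spaces of even dimension, and it is $1$ for hyperbolic spaces of odd dimension and for $\mathrm{SL}_3(\R)/\mathrm{SO}(3)$.

\begin{corollary}\label{symmetric}
Let $X$ be a symmetric space of noncompact type, of dimension $n$ and fundamental rank at most $1$. There is a constant $\kappa_X > 0$ such that if $M$ maps with degree $\pm 1$ to a closed, oriented manifold $Z$ modeled on $X$, then every Morse-Smale function $f$ on $M$ satisfies
\[B(f) \geq \frac{c(f)}{n}\left(e^{\kappa_X\Vol(Z)/c(f)} - 1\right).\]
\end{corollary}

\begin{proof}
The fundamental group of $Z$ is residually finite as before. By Olbrich's computation~\cite{Olbrich02} and~\cite{Burghelea96}, in fundamental rank $0$ the middle $L^2$-Betti number is a positive multiple of the volume. In fundamental rank $1$ all $L^2$-Betti numbers vanish and the $L^2$-torsion is a nonzero multiple of the volume. Apply Theorem~\ref{general}.
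\end{proof}

To discuss sharpness we use products. If $f$ and $f'$ are Morse-Smale functions on manifolds of dimensions $n$ and $n'$, then $f + f'$ is Morse-Smale for the product metric. A flow line that lowers the index by $1$ is constant in one factor, so
\[c(f + f') = c(f)c(f'), \qquad B(f + f') = \binom{n + n'}{n}B(f)B(f').\]
Multiplying the examples of Proposition~\ref{sharp} by fixed hyperbolic surfaces thus shows that Corollary~\ref{symmetric} is optimal, up to constants, for some $X$ in every odd dimension $n \geq 3$. The hypothesis on fundamental rank cannot be dropped: the manifolds $N_k \times N_k$ have volume of order $k^2$, with $c$ bounded and $\log B$ at most of order $k$. The proof below shows that $\Vol(Z)$ cannot be replaced by $d\Vol(Z)$ for maps of degree $d$.

\begin{proof}[Proof of Theorem~\ref{linear}]
For odd $n \geq 7$, apply Lemma~\ref{slides-goal} to a closed, oriented hyperbolic $n$-manifold $Z$. We have $\Vert M_d \Vert \geq d\Vert Z \Vert$ and $\Vert Z \Vert > 0$~\cite{Gromov82}, while $c(f_d)$ is bounded and $B(f_d)$ is at most a constant times $d$.

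For even $n \geq 10$, multiply the examples of dimension $n - 3$ by a fixed closed, oriented hyperbolic $3$-manifold with a fixed Morse-Smale function. This multiplies $c$ and $B$ by constants. The simplicial volume of a product is at least the product of the simplicial volumes~\cite{Gromov82}, so it still grows at least linearly in $d$.
\end{proof}

\end{document}
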